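# A Short Proof of Strong Consistency for Truncated Regression Estimates under Stationary Ergodic Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a stationary ergodic sequence of pairs $(X_i,Y_i)$ in $\mathbb R^d\times\mathbb R$ with integrable response. Yakowitz, Györfi, Kieffer and Morvai showed that two truncated series estimates, one of partitioning type and one of kernel type, recover a Lipschitz regression function almost surely in the pointwise, uniform and least-squares senses. This note derives all of their consistency results from a single argument, consisting of two inequalities and Birkhoff's ergodic theorem. The argument also gives uniform convergence on every bounded part of an unbounded support.

## 1 Introduction

Consistency proofs for nonparametric regression on time series usually rest on a mixing condition. Yakowitz, Györfi, Kieffer and Morvai [1] showed that stationarity and ergodicity suffice, provided a bound on the Lipschitz constant of the regression function is known. This note gives a simpler proof of their results, for the same estimates and under the same hypotheses.

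The main application is to forecasting, where the covariate collects the last $d$ values of a series and the response is the next value. The financial series that motivated [1] can have long memory, which makes mixing hard to justify.

Each estimate in [1] is a series. Its first term is a local average at a coarse scale. Each later term is the difference between local averages at consecutive scales, truncated at a summable level, so that the tail is small whatever the data. This device, which [1] traces to earlier work of Kieffer, is retained here. The simplification comes from two changes.

First, we prove one assertion, uniform convergence on bounded sets, in place of three assertions for each of two estimates. Cells and kernels enter only through a property they share: at a fixed scale, their weight functions over a bounded region lie in a compact set.

Second, we do not prove uniform laws for the numerator and the denominator of a local average. We center the response at the true average for one weight function. A single inequality then controls the ratio itself for all nearby weight functions. This replaces the longest argument in [1], which passes through convergence at rational points, a tail cutoff, a finite net, a uniform Cauchy property, identification of the limit, a uniform lower bound on the denominators, and a quotient estimate.

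Before turning to the proof, we fix notation and review the neighboring literature. Let $(X,Y)$ have the common distribution of the pairs, with $E|Y|<\infty$, and let $\mu$ be the law of $X$. The regression function is
$$m(x)=E(Y\mid X=x).$$
When $EY^2<\infty$, a predictor $f$ exceeds the least possible mean squared error by $\int(f-m)^2\,d\mu$.

For independent data, Stone [2] found estimates for which this excess tends to zero in probability for every such distribution. Results under mixing are collected in [3]. Under ergodicity alone, the ordinary partitioning estimate can fail [4], and Nobel [5] proved that no procedure is consistent for all processes. Some restriction on $m$ is therefore necessary. Morvai, Kulkarni and Nobel [6] obtained least-squares consistency for $d=1$ and bounded responses from known bounds on the variation of $m$. Chapter 27 of [7] is a textbook account of the area.

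Section 2 proves the consistency theorem for general weight functions. Section 3 checks its hypothesis for cells and kernels, which gives Theorems 1 and 2 and Corollaries 1 and 2 of [1].

The closest earlier work is [1], which contains the only proof of both theorems known to me. The estimates, the tail bound in (7) and the bias calculation in Corollary 1 come from there. Passing from local bounds to a uniform one by a finite cover is classical. It appears in Wald's consistency proof [8] and in the Blum–DeHardt bracketing argument (see [9]), and related uniform ergodic theorems are due to Ranga Rao [10]. None of these results is invoked below.

## 2 Truncated window estimation

Write $E_n$ for the sample average,
$$E_n\,g(X,Y)=\frac1n\sum_{j=1}^n g(X_j,Y_j).$$
We use Birkhoff's theorem in the following form: for a stationary ergodic sequence, $E_n\,g(X,Y)\to E\,g(X,Y)$ almost surely whenever $E|g(X,Y)|<\infty$.

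A *window* is a Borel function $w:\mathbb R^d\to[0,1]$, and $\|w\|=\sup_z|w(z)|$. Its true and empirical local averages are
$$M(w)=\frac{E[Yw(X)]}{E\,w(X)},\qquad \hat M_n(w)=\frac{E_n[Yw(X)]}{E_n\,w(X)},\tag{1}$$
with $0/0=0$.

Suppose that a window $w_{k,x}$ is given for each scale $k\ge1$ and each point $x\in\mathbb R^d$, with $w_{k,x}(z)$ jointly Borel in $(x,z)$. Put
$$M_k(x)=M(w_{k,x}),\qquad \hat M_{k,n}(x)=\hat M_n(w_{k,x}),$$
$$S=\{x:\ E\,w_{k,x}(X)>0\text{ for all }k\ge1\}.$$
The hypothesis on the windows is as follows.

> **(W)** $\mu(S)=1$, and for all positive integers $k$ and $\rho$ the set $W_{k,\rho}=\{w_{k,x}:\ x\in S,\ |x|\le\rho\}$ is compact in the norm $\|\cdot\|$.

Fix $L>0$ and let $T_k(t)=\operatorname{sign}(t)\min(|t|,L2^{-k})$. Given positive integers $N_n$, define the target and its estimate by
$$m_L(x)=M_1(x)+\sum_{k=2}^{\infty}T_k\big(M_k(x)-M_{k-1}(x)\big),\tag{2}$$
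$$\hat m_{n,L}(x)=\hat M_{1,n}(x)+\sum_{k=2}^{N_n}T_k\big(\hat M_{k,n}(x)-\hat M_{k-1,n}(x)\big).\tag{3}$$

**Theorem 1.** *Suppose that $\{(X_i,Y_i)\}$ is stationary and ergodic, $E|Y|<\infty$, (W) holds, and $N_n\to\infty$. Then almost surely, for every bounded $B\subseteq S$,*
$$\sup_{x\in B}|\hat m_{n,L}(x)-m_L(x)|\to0.\tag{4}$$
*In particular, almost surely:*

*(a) $\hat m_{n,L}(x)\to m_L(x)$ for all $x\in S$;*

*(b) if $S$ is bounded, then $\sup_{x\in S}|\hat m_{n,L}(x)-m_L(x)|\to0$;*

*(c) if $S$ is bounded, or if $|Y|\le D$ almost surely for some finite $D$, then $\int(\hat m_{n,L}-m_L)^2\,d\mu\to0$.*

**Proof.** We begin with a fixed scale, and show that for $W=W_{k,\rho}$,
$$\sup_{w\in W}|\hat M_n(w)-M(w)|\to0\quad\text{almost surely.}\tag{5}$$
Take $\epsilon>0$ and $v\in W$. Put $Z=Y-M(v)$, so that $E[Zv(X)]=0$. Choose $\delta\in(0,E\,v(X))$ so small that
$$\eta:=\frac{\delta E|Z|}{E\,v(X)-\delta}<\epsilon .$$
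Almost surely $E_n\,v(X)>\delta$ for all large $n$. For such $n$, every window $w$ with $\|w-v\|<\delta$ satisfies
$$|\hat M_n(w)-M(v)|=\frac{|E_n[Zw(X)]|}{E_n\,w(X)}\le\frac{|E_n[Zv(X)]|+\delta E_n|Z|}{E_n\,v(X)-\delta}.\tag{6}$$
The right side does not involve $w$, and it tends to $\eta$ almost surely by the ergodic theorem. The same line with $E$ in place of $E_n$ gives $|M(w)-M(v)|\le\eta$. Hence almost surely, for all large $n$, we have $|\hat M_n(w)-M(w)|<2\epsilon$ throughout the ball $\|w-v\|<\delta$. These balls are nonrandom, and finitely many of them cover $W$. Taking $\epsilon=1,\frac12,\frac13,\dots$ proves (5).

Next we sum over scales. Fix an outcome for which (5) holds for all of the countably many pairs $(k,\rho)$. For $1\le R\le N_n$, apply $|T_k(s)-T_k(t)|\le|s-t|$ to the terms of (2) and (3) with $2\le k\le R$, and $|T_k|\le L2^{-k}$ to the later terms. This gives
$$|\hat m_{n,L}(x)-m_L(x)|\le2\sum_{k=1}^R|\hat M_{k,n}(x)-M_k(x)|+2L2^{-R}.\tag{7}$$
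By (5), the finite sum tends to zero uniformly on any bounded $B\subseteq S$. Letting $n\to\infty$ and then $R\to\infty$ proves (4).

The choices $B=\{x\}$ and $B=S$ give (a) and (b). For bounded $S$, (c) follows from (b) and $\mu(S)=1$. If $|Y|\le D$ almost surely, then almost surely (2) and (3) are bounded in absolute value by $D+L/2$, so (c) follows from (a) by bounded convergence. $\Box$

**Corollary 1.** *Suppose in addition that, for every $x\in S$ and $k\ge1$, we have $|m(z)-m(x)|\le L2^{-k-2}$ for $\mu$-almost every $z$ with $w_{k,x}(z)>0$. Then $m_L=m$ on $S$, so Theorem 1 gives convergence to $m$.*

**Proof.** Let $x\in S$. Since $M_k(x)=E[m(X)w_{k,x}(X)]/E\,w_{k,x}(X)$ is an average of such values $m(z)$, we have $|M_k(x)-m(x)|\le L2^{-k-2}$. Hence $|M_k(x)-M_{k-1}(x)|\le\frac34L2^{-k}$. No term of (2) is truncated, and the series telescopes to $\lim_kM_k(x)=m(x)$. $\Box$

**Remark 1.** If $W$ is finite, as it is for cells, (5) is immediate from the ergodic theorem and (1). The partitioning case therefore needs only inequality (7).

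**Remark 2.** The exceptional null set in (4) depends on neither $L$ nor $N_n$. In particular, $N_n$ may be computed from the data, as long as it tends to infinity almost surely.

## 3 Truncated partitioning and kernel estimation

Let $h_k=2^{-k-2}$. The two estimates of [1] are obtained from (3) by the following choices.

*Partitioning.* Take nested partitions $\mathcal P_k$ of $\mathbb R^d$ into cubes of side $h_k$, and write $A_k(x)$ for the cell containing $x$. Set
$$w_{k,x}(z)=1_{\{z\in A_k(x)\}}.$$
Then $S=\{x:\mu(A_k(x))>0\text{ for all }k\}$.

*Kernel.* Take a continuous $K$ satisfying $b1_{\{|u|\le r\}}\le K(u)\le1_{\{|u|\le1\}}$, where $0<b\le1$ and $0<r<1$. Set
$$w_{k,x}(z)=K\Big(\frac{z-x}{h_k}\Big).$$
Since
$$b\,P(|X-x|\le rh_k)\le E\,w_{k,x}(X)\le P(|X-x|\le h_k),$$
a point lies in $S$ exactly when every ball centered at it has positive mass.

In both cases $S$ is the support as defined in [1], and it is bounded whenever $\mu$ is concentrated on a bounded set.

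**Theorem 2** (Theorems 1 and 2 of [1]). *Suppose that $\{(X_i,Y_i)\}$ is stationary and ergodic, $E|Y|<\infty$, $L>0$, and $N_n\to\infty$. Then conclusions (a), (b) and (c) hold for the truncated partitioning estimate and for the truncated kernel estimate. So does the stronger conclusion (4).*

**Proof.** We check (W). For cells, the complement of $S$ is a countable union of null cells. A ball meets only finitely many cells of $\mathcal P_k$, so $W_{k,\rho}$ is finite.

For kernels, the complement of $S$ is a union of open null balls. It is therefore open, and it is null because countably many of these balls cover it. Being continuous with compact support, $K$ is uniformly continuous, so $x\mapsto w_{k,x}$ is continuous in $\|\cdot\|$. Thus $W_{k,\rho}$ is a continuous image of the compact set $S\cap\{|x|\le\rho\}$. $\Box$

**Corollary 2** (Corollaries 1 and 2 of [1]). *Let $m$ have Lipschitz constant $C$. Take $L\ge C\sqrt d$ for the partitioning estimate and $L\ge C$ for the kernel estimate. Then $m_L=m$ on $S$, and all the limits in Theorem 2 hold with $m$ as the target.*

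**Proof.** If $w_{k,x}(z)>0$, then $|z-x|\le\sqrt d\,h_k$ for cells and $|z-x|\le h_k$ for kernels. In either case $|m(z)-m(x)|\le L2^{-k-2}$, and Corollary 1 applies. $\Box$

**Remark 3.** Any known modulus of continuity can replace the Lipschitz bound. Suppose that $|m(z)-m(x)|\le\omega(|z-x|)$, where $\omega$ is nondecreasing and $\omega(0+)=0$. Use kernel bandwidths $h_k\downarrow0$ with $\omega(h_k)\le L2^{-k-2}$. The proofs are unchanged.

**Remark 4.** The boundedness hypotheses in (c) cannot be replaced by $EY^2<\infty$, even when $m\equiv0$. Consider a Markov chain on the triples $(i,t,s)$ with $i\ge1$, $1\le t\le4^i$ and $s=\pm1$. It increases $t$ by one until $t=4^i$, and then jumps to $(i',1,s')$ with probability $\frac72\,8^{-i'}$. The chain is irreducible with invariant law $\pi(i,t,s)=\frac12\,8^{-i}$. Its stationary version is thus ergodic and visits every state.

Put $X=i$ and $Y=s2^i1_{\{t=1\}}$. Then $m\equiv0$, $\mu\{i\}=2^{-i}$ and $EY^2=1$. For $i\ne X_1$, let $n$ be the first time at which $X_n=i$. At that time $t=1$, and the windows at $i$ give weight to no other observation. Hence $\hat M_{k,n}(i)=Y_n=\pm2^i$ for every $k$, and
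$$\int\hat m_{n,L}^2\,d\mu\ge2^{-i}4^i=2^i .$$
For both estimates, the integrated squared error is almost surely unbounded in $n$.

## 4 Conclusions

The consistency theory of [1] reduces to two inequalities. Inequality (6) controls all local averages near a given window, and inequality (7) reduces the series to finitely many scales. The original partitioning proof was already elementary, and the gain there is that one limit yields all three modes of convergence. The larger gain is for the kernel estimate, which no longer needs a proof of its own.

The ergodic theorem is the only substantial outside result used, and it cannot be avoided. When $X$ is constant, the estimate at that point is the sample mean of the $Y_i$, so Theorem 2 contains Birkhoff's theorem.

As in [1], identifying the limit with $m$ requires advance knowledge of its smoothness, and no rate of convergence is obtained. Windows that depend on the data, such as those of nearest-neighbor rules, are not covered.

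## References

[1] S. Yakowitz, L. Györfi, J. Kieffer and G. Morvai. Strongly consistent nonparametric forecasting and regression for stationary ergodic sequences. *J. Multivariate Anal.* 71 (1999), 24–41. arXiv:0712.2592.

[2] C. J. Stone. Consistent nonparametric regression. *Ann. Statist.* 5 (1977), 595–645.

[3] L. Györfi, W. Härdle, P. Sarda and P. Vieu. *Nonparametric Curve Estimation from Time Series.* Springer, 1989.

[4] L. Györfi, G. Morvai and S. Yakowitz. Limits to consistent on-line forecasting for ergodic time series. *IEEE Trans. Inform. Theory* 44 (1998), 886–892. arXiv:0712.2430.

[5] A. B. Nobel. Limits to classification and regression estimation from ergodic processes. *Ann. Statist.* 27 (1999), 262–273.

[6] G. Morvai, S. R. Kulkarni and A. B. Nobel. Regression estimation from an individual stable sequence. *Statistics* 33 (1999), 99–118. arXiv:0710.2496.

[7] L. Györfi, M. Kohler, A. Krzyżak and H. Walk. *A Distribution-Free Theory of Nonparametric Regression.* Springer, 2002.

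[8] A. Wald. Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20 (1949), 595–601.

[9] R. van Handel. The universal Glivenko–Cantelli property. *Probab. Theory Related Fields* 155 (2013), 911–934. arXiv:1009.4434.

[10] R. Ranga Rao. Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* 33 (1962), 659–680.
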